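\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{rmk}[subsection]{Remark}

\newcommand{\nc}{\newcommand}
\nc{\BC}{\mathbb C}\nc{\BD}{\mathbb D}\nc{\BP}{\mathbb P}\nc{\BR}{\mathbb R}
\nc{\CA}{\mathcal A}\nc{\CC}{\mathcal C}\nc{\CF}{\mathcal F}\nc{\CG}{\mathcal G}
\nc{\CK}{\mathcal K}\nc{\CM}{\mathcal M}\nc{\CN}{\mathcal N}\nc{\CS}{\mathcal S}
\nc{\CT}{\mathcal T}\nc{\CV}{\mathcal V}\nc{\CW}{\mathcal W}
\nc{\kk}{\Bbbk}\nc{\ol}{\overline}
\nc{\Hom}{\operatorname{Hom}}\nc{\inthom}{\mathcal{H}om}
\nc{\IC}{\operatorname{IC}}\nc{\Ss}{\operatorname{SS}}
\nc{\Ch}{\operatorname{CC}}\nc{\pr}{\operatorname{pr}}

\begin{document}

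\title{Transversality and tilting sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A perverse sheaf is tilting if its stalks and costalks along each stratum lie in a single degree. Such sheaves are usually built one stratum at a time~\cite{BBM}. Nadler~\cite{N} discovered that they can also be obtained as limits under a $\BC^\times$-flow. In this paper, we determine exactly which flows admit his construction.

Let $M$ be a smooth connected quasi-projective complex variety of dimension $n\geq 1$ with an algebraic $\BC^\times$-action. We assume throughout that $M$ is \emph{semiprojective}: the fixed locus is compact, and $\lim_{z\to0}z\cdot x$ exists for all $x\in M$. This is automatic if $M$ is projective. Each connected component $Z$ of the fixed locus has ascending and descending manifolds
$$
S^+_Z=\{x\mid \lim_{z\to\infty}z\cdot x\in Z\}
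\qquad
S^-_Z=\{x\mid \lim_{z\to 0}z\cdot x\in Z\}.
$$
We write $\CS^+$ and $\CS^-$ for these collections. In general, neither is a stratification. Call the action \emph{transverse} if it has finitely many fixed points, and $S^+_p$ is transverse to $S^-_q$ for all fixed points $p,q$.

Fix a coefficient field $\kk$, and any algebraic Whitney stratification $\CW$ refining $\CS^-$. A \emph{Morse kernel} is a sheaf of the form
$$
\CM=\kk_{B\cap f^{-1}(D\setminus e)},
$$
where $B$ is a closed ball in $M$, $f$ is a holomorphic function, $D\subset \BC$ is a disk, and $e\in D$, all in general position with respect to $\CW$ (Definition~\ref{defkernel}). It represents the vanishing cycles of $f$. Flowing $\CM$ by $z$, and taking nearby cycles as $z\to0$, gives a limit sheaf $\Psi(\CM)$.

The main theorem of~\cite{N} says that $\Psi(\CM)[n]$ is a tilting sheaf on $\CS^+$. It is proved for compact $M$ and $\kk=\BC$, under the following hypotheses: the action is transverse; both $\CS^+$ and $\CS^-$ are Whitney stratifications; each fixed point has a neighborhood equivariantly isomorphic to a vector space; and the frontier of each descending cell is a Cartier divisor in its closure. We show that the first hypothesis suffices by itself, and that it is necessary.

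\begin{thm}\label{main}
For any smooth semiprojective $M$ and any field $\kk$, the following are equivalent:
\begin{enumerate}
\item the action is transverse,
\item for every Morse kernel $\CM$, the shifted limit $\Psi(\CM)[n]$ is a tilting perverse sheaf on $\CS^+$,
\item for every Morse kernel $\CM$, the stalk Euler characteristic of $\Psi(\CM)$ is constant on each member of $\CS^+$.
\end{enumerate}
\end{thm}

Transversality is strictly weaker than Whitney regularity. In Section~\ref{secex}, we construct a transverse action on a projective variety whose cells violate Whitney's condition $B$. We also give a negative answer to the question, left open in~\cite[Section 5]{N}, of whether the local lemma on Bekka stratifications used there holds for Whitney stratifications. In the other direction, Gonzales and Lowen~\cite{GL} give a non-transverse action for which the closure of every cell, ascending or descending, is a union of cells. By Theorem~\ref{main}, the construction fails for that action. Finally, allowing $M$ to be noncompact brings Kac--Moody flag varieties within reach of the theorem.

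For flag varieties, Nadler also identifies the limit by averaging over unipotent groups. Our second result does this for all transverse actions, where no such groups are available. Let $\Lambda^\pm\subset T^*M$ be the union of the conormal bundles of the cells $S^\pm_p$. Say that a constructible complex $\CK$ is in \emph{good position} if it has compact support and its microsupport meets $\Lambda^-$ only in the zero section. Morse kernels are examples. Let $\Delta^\pm_p$, $\nabla^\pm_p$, $\IC^\pm_p$ be the $!$-, $*$-, and intermediate extensions of the constant perverse sheaf on $S^\pm_p$.

\begin{thm}\label{ringel}
Suppose that the action is transverse.
\begin{enumerate}
\item There is an equivalence $R:D_{\CS^+}(M)\to D_{\CS^-}(M)$, characterized by
$$\Hom^*(R\CA,\CF)\simeq\Hom^*(\CA[-n],\CF),\qquad \CF\in D_{\CS^-}(M).$$
It takes $\nabla^+_p$ to $\Delta^-_p$, and the minimal tilting sheaf $T_p$ of $S^+_p$ to the projective cover $P_p$ of $\IC^-_p$.
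\item If $\CK$ is in good position, then $\Psi(\CK)$ lies in $D_{\CS^+}(M)$, and the object $R(\Psi(\CK)[n])$ represents the functor $\Hom^*(\CK,\cdot)$ on $D_{\CS^-}(M)$.
\item For such $\CK$, the complex $\Psi(\CK)[n]$ is tilting if and only if $\Hom^i(\CK,\CF)=0$ for all $i\neq0$ and all perverse $\CF\in D_{\CS^-}(M)$. In that case,
$$
\Psi(\CK)[n]\simeq\bigoplus_p T_p^{\oplus m_p},\qquad m_p=\dim\Hom(\CK,\IC^-_p).
$$
\end{enumerate}
\end{thm}

The functor $R$ is a Ringel duality. For flag varieties it is known from~\cite{BBM,N}, and Yun~\cite{Yun} constructs such dualities by Radon transforms in the presence of suitable group actions, including affine flag varieties. Compare also the averaging formula of Chen and Yom Din~\cite{CYD} for the geometric Jacquet functor. Jin~\cite{Jin} gives a version of Nadler's theorem for certain holomorphic branes in $T^*M$, again assuming transverse stratifications. We do not address her expectation that it extends to other holomorphic symplectic manifolds.

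The plan for (1)$\Rightarrow$(2) in Theorem~\ref{main} is Nadler's: show that the limit is constructible and represents the same functor as the kernel, then compute its stalks as Morse groups. We replace his use of stratification theory by one estimate for the flow on $T^*M$. Its proof is a standard compactness argument from hyperbolic dynamics (compare~\cite{Mane}, and see~\cite{Nic,DR} for conormal bundles of Morse--Smale flows). Our use of microsupports to control nearby cycles and their morphisms follows the idea of gapped specialization of Nadler and Shende~\cite{NS}. For the converse, we degenerate the graph of the action, as in~\cite{DG}. A failure of transversality produces a covector in the characteristic cycle of the limit, and condition (3) leaves no room for it.

\subsection{Organization of paper}
Section~\ref{secflow} studies the flow on $M$ and $T^*M$. Section~\ref{secsh} describes the $\CS^\pm$-constructible sheaves by their microsupports, and Section~\ref{secmorse} collects what we need about Morse kernels. In Section~\ref{secsuff}, we prove Theorem~\ref{ringel} and the implication (1)$\Rightarrow$(2) of Theorem~\ref{main}. The implication (2)$\Rightarrow$(3) is trivial, and Section~\ref{secnec} proves (3)$\Rightarrow$(1). Section~\ref{secex} contains the examples.

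\section{Opposite decompositions}\label{secflow}

This section contains the geometry of the flow. The letter $t$ denotes a positive real number, viewed as an element of $\BC^\times$.

\subsection{Semiprojective actions}
By~\cite{BB}, the $S^\pm_Z$ are smooth connected locally closed subvarieties, and they are affine spaces when $Z$ is a point. The $S^-_Z$ cover $M$. The union of the $S^+_Z$ is called the \emph{core}. The following facts are standard.

\begin{lem}\label{basic}
\begin{enumerate}
\item Each fixed point $p$ has an invariant open neighborhood $U_p$ which is equivariantly biholomorphic to an invariant neighborhood of $0\in T_pM$.
\item There is a smooth function $h:M\to\BR$, locally constant on the fixed locus, such that $h(t\cdot x)$ has positive derivative in $t$ whenever $x$ is not fixed. If the fixed locus is finite, we may assume that $h$ is injective on it.
\item For compact $C\subset M$, the set $\bigcup_{t\leq1}t\cdot C$ is relatively compact. The core is compact.
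\end{enumerate}
\end{lem}

On $U_p$ we use linear coordinates $(u,v,w)$ in which the action is
$$
z\cdot(u,v,w)=(z^bu,\,z^{-a}v,\,w).
$$
Here $z^a,z^b$ are diagonal matrices of positive powers of $z$. If $p$ is isolated, there is no $w$, and $S^+_p=\{u=0\}$, $S^-_p=\{v=0\}$.

\begin{proof}
By~\cite{Sum}, $p$ has an invariant affine neighborhood. Luna's theorem~\cite{Luna} then gives, after shrinking it, a map to $T_pM$ pulled back from an \'etale map of categorical quotients. Restricting to a small analytic open set of the quotient proves (1).

Also by~\cite{Sum}, $M$ embeds equivariantly in a projective space with coordinates $x_i$ of weights $m_i$. For (2), take $h=\sum m_i|x_i|^2/\sum|x_i|^2$. To separate isolated fixed points, add small multiples of bump functions which are constant near them.

For (3), call $x$ confined if it has a neighborhood $C$ with the stated property. A point is confined as soon as its limit $\lim_{t\to0}t\cdot x$ is. So it suffices to treat fixed points $p$, which we do by induction on $h(p)$. As $t$ decreases, an orbit can leave the box $\{|u|,|w|\leq\delta,\ |v|\leq\epsilon\}$ only through the face $|v|=\epsilon$. For $\delta\ll\epsilon$, we have $h<h(p)$ on this compact face, so its points are confined. Hence so is $p$.

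Taking $C$ to be a neighborhood of the fixed locus, we see that the closure of the core is compact. It is invariant, so each of its points has a limit as $z\to\infty$. Thus the core is closed.
\end{proof}

For the rest of this section, the fixed locus is finite. We order it by $h$. The set
$$
M_{<c}=\bigcup_{h(p)<c}S^-_p=\{x\mid h(t\cdot x)<c\text{ for some }t\}
$$
is open. The set $\bigcup_{h(p)\leq c}S^+_p$ is closed, since it consists of the points of the core with $h(t\cdot x)\leq c$ for all $t$. Likewise, $\ol{S^+_p}\cap\ol{S^-_p}=\{p\}$.

\subsection{Covectors}
The action lifts to $T^*M$ by pushforward, and we write it as $z\cdot\xi$. Fix a Hermitian metric. We write $0$ for the zero section, so the action is transverse if and only if $\Lambda^+\cap\Lambda^-\subset0$.

\begin{lem}\label{bounded}
A covector $\xi$ lies in $\Lambda^-$ if and only if $\{t\cdot\xi\}_{t\leq1}$ is relatively compact, and then $|t\cdot\xi|\to0$ as $t\to0$. The same holds for $\Lambda^+$, with $t\geq1$ and $t\to\infty$.
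\end{lem}

\begin{proof}
Suppose $\xi$ lies over $S^-_p$. In $U_p$, the action of $t$ multiplies the $du$-components of $\xi$ by $t^{-b}$, and the $dv$-components by $t^a$. The former vanish exactly when $\xi$ is conormal to $S^-_p$. The second assertion is symmetric, once we note that relative compactness forces $\xi$ to lie over the core.
\end{proof}

\begin{prop}\label{flow}
Suppose that the action is transverse. If $\xi_i\to\xi$, $t_i\to0$, and $t_i\cdot\xi_i\to\eta$ in $T^*M$, then $\xi\in\Lambda^-$ and $\eta\in\Lambda^+$.
\end{prop}

\begin{proof}
By Lemma~\ref{basic}(3), the covectors $t\cdot\xi_i$, for $t\leq1$, lie over a fixed compact set. Let $m_i$ be the maximum of $|t\cdot\xi_i|$ on $[t_i,1]$, attained at $t=s_i$.

Suppose $m_i\to\infty$ along a subsequence. Since $\xi_i$ and $t_i\cdot\xi_i$ are bounded, we must have $s_i\to0$ and $s_i/t_i\to\infty$. Let $\zeta$ be a limit point of the unit covectors $(s_i\cdot\xi_i)/m_i$. For any $t>0$, we have $ts_i\in[t_i,1]$ for large $i$. So $t\cdot\zeta$ lies over our compact set and has norm at most $1$. By Lemma~\ref{bounded}, $\zeta\in\Lambda^+\cap\Lambda^-$, a contradiction.

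Thus the $m_i$ are bounded. It follows that $\{t\cdot\xi\}_{t\leq1}$ and $\{t\cdot\eta\}_{t\geq1}$ are relatively compact, and we apply Lemma~\ref{bounded} again.
\end{proof}

\begin{cor}\label{limits}
Suppose that the action is transverse. Let $\Lambda\subset T^*M$ be a closed conic set lying over a compact set, and let $\eta=\lim t_i\cdot\xi_i$ with $\xi_i\in\Lambda$.
\begin{enumerate}
\item If $\Lambda\cap\Lambda^-\subset0$ and $t_i\to0$, then $\eta\in\Lambda^+$.
\item If $\Lambda\cap\Lambda^+\subset0$ and $t_i\to\infty$, then $\eta\in\Lambda^-$.
\end{enumerate}
\end{cor}

\begin{proof}
Consider (1). If the $\xi_i$ were unbounded, Proposition~\ref{flow} applied to a subsequence of $\xi_i/|\xi_i|$ would give a unit covector in $\Lambda\cap\Lambda^-$. So we may assume that $\xi_i$ converges, and the proposition gives $\eta\in\Lambda^+$. For (2), exchange the roles of $\xi_i$ and $t_i\cdot\xi_i$.
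\end{proof}

\section{Sheaves}\label{secsh}

We recall here some microlocal estimates, and apply them to the cells of a transverse action.

\subsection{Microsupport}
All complexes are bounded and all functors are derived. Let $D(M)$ be the derived category of $\BR$-constructible sheaves of $\kk$-vector spaces. We write $\BD$ for Verdier duality, $\BD'=\inthom(\cdot,\kk)$, and $\Ss$ for microsupport. If $\CK\in D(M)$ has compact support and $\CF\in D(M)$, then
\begin{equation}\label{dual}
\Hom^i(\CK,\CF)\simeq H^{-i}(M,\CK\otimes\BD\CF)^\vee.
\end{equation}
For a Whitney stratification $\CV$, the microsupport of a $\CV$-constructible complex lies in the union $\Lambda_\CV$ of the conormal bundles of the strata. We use two further facts.

First, if $\CF$ is constructible and $\Ss(\CG)\cap-\Ss(\CF)\subset0$, then by~\cite[Proposition 5.4.14]{KS},
\begin{equation}\label{nonchar}
\CG\otimes\CF\simeq\inthom(\BD'\CF,\CG),\qquad \Ss(\CG\otimes\CF)\subset\Ss(\CG)+\Ss(\CF).
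\end{equation}

Second, for a sequence of sheaves $\CF_1\to\CF_2\to\cdots$, we have
\begin{equation}\label{colim}
\Ss(\varinjlim\CF_i)\subset\bigcap_N\ \ol{\bigcup_{i\geq N}\Ss(\CF_i)}.
\end{equation}
Indeed, the colimit is the cone of an endomorphism of $\bigoplus_{i\geq N}\CF_i$, and the microsupport of a direct sum lies in the closure of the union of the microsupports~\cite[Proposition 3.4]{GV}.

For a real analytic manifold $X$, let $j:X\times\BR_{>0}\to X\times\BR$ be the inclusion and $\pr$ the projection to $X$. The nearby cycles of a complex $\CG$ on $X\times\BR_{>0}$ are $\psi\CG=(j_*\CG)|_{X\times0}$.

\begin{lem}\label{nearby}
Let $L\subset T^*X$ be the set of limits of $X$-components of covectors of $\Ss(\CG)$ as $t\to0$.
\begin{enumerate}
\item The set $L$ contains $\Ss(\psi\CG)$, and the $X$-component of every covector of $\Ss(j_*\CG)$ over $t=0$.
\item If $\CF\in D(X)$ and $\Ss(j_*\CG)\cap-\Ss(\pr^*\CF)\subset0$, then
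$$j_*\CG\otimes\pr^*\CF\simeq j_*(\CG\otimes\pr^*\CF).$$
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is a special case of the estimates for open direct images and for inverse images~\cite[Theorem 6.3.1, Corollary 6.4.4]{KS}. For (2), use~\eqref{nonchar} on both sides, and the fact that $\inthom(\pr^*\BD'\CF,\cdot)$ commutes with $j_*$.
\end{proof}

\subsection{Constructible sheaves}
Call a complex $\CS^\pm$-\emph{constant} if its cohomology sheaves are locally constant on each member of $\CS^\pm$ and vanish off their union. Let $D_{\CS^\pm}(M)\subset D(M)$ be the full subcategory of such objects.

\begin{prop}\label{micro}
Suppose that the action is transverse. Then a complex $\CF$ is $\CS^\pm$-constant if and only if $\Ss(\CF)\subset\Lambda^\pm$.
\end{prop}

\begin{proof}
We first show that $\Ss(\kk_{S^+_p})\subset\Lambda^+$. Consider the half-open box
$$Q=\{|u|\leq\epsilon,\ |v|<\epsilon\}\subset U_p.$$
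A covector of $\Ss(\kk_Q)$ has the form $-\alpha\, d|u|^2+\beta\, d|v|^2$ with $\alpha,\beta\geq0$, where $\alpha=0$ unless $|u|=\epsilon$, and $\beta=0$ unless $|v|=\epsilon$. If it is nonzero, it is strictly negative on the vector field generating the flow. All covectors of $\Lambda^\pm$ annihilate this vector field, so $\Ss(\kk_Q)\cap\Lambda^\pm\subset0$.

As $t$ decreases, $t\cdot Q$ shrinks in the closed directions and grows in the open ones. Restriction and extension by zero therefore make the sheaves $\kk_{t\cdot Q}$ a direct system. Looking at stalks, we see that its colimit as $t\to0$ is $\kk_{S^+_p}$. The claim now follows from~\eqref{colim} and Corollary~\ref{limits}(1). Using the box $\{|u|<\epsilon,\ |v|\leq\epsilon\}$ and $t\to\infty$, we find in the same way that $\Ss(\kk_{S^-_p})\subset\Lambda^-$.

The cells are contractible and are filtered by closed unions. So an $\CS^\pm$-constant complex is an iterated extension of constant complexes on cells, extended by zero. Its microsupport therefore lies in $\Lambda^\pm$.

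Conversely, suppose $\Ss(\CF)\subset\Lambda^+$. Then $\CF$ is supported on the core. Let $p$ be the highest fixed point such that $\CF|_{S^+_p}\neq0$. In a neighborhood of $S^+_p$, the complex $\CF$ is supported on this submanifold, with microsupport in its conormal bundle. Hence it is locally constant on $S^+_p$ \cite[Propositions 5.4.4, 5.4.5]{KS}. By what we have proved, the cone of $\CF_{S^+_p}\to\CF$ again has microsupport in $\Lambda^+$, and we conclude by induction. For $\Lambda^-$, start from the lowest fixed point.
\end{proof}

\subsection{Tilting sheaves}
An object of $D_{\CS^+}(M)$ is \emph{tilting} if its $*$- and $!$-restrictions to each member $S$ of $\CS^+$ are local systems in degree $-\dim_\BC S$. Such an object is perverse.

For the rest of this section, the action is transverse. Write $s^\pm_p:S^\pm_p\to M$ for the inclusions, and $d_p=\dim_\BC S^+_p=n-\dim_\BC S^-_p$. By Proposition~\ref{micro}, the categories $D_{\CS^\pm}(M)$ are stable under $\BD$. So they contain the $\nabla^\pm_p$ as well as the $\Delta^\pm_p$, they are generated by either family, and they inherit the perverse $t$-structure. The objects $\Delta^\pm_p,\nabla^\pm_p$ are perverse because the $s^\pm_p$ are affine~\cite[Corollaire 4.1.3]{BBD}.

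The next lemma is the stalk computation of~\cite{N}, with a microlocal proof.

\begin{lem}\label{stalks}
If $\Ss(\CA)\subset\Lambda^+$, then
$$
\Gamma(M,\CA\otimes\nabla^-_p)\simeq\CA_p[n-d_p],\qquad
\Gamma(M,\CA\otimes\Delta^-_p)\simeq (s_p^{+!}\CA)_p[n-d_p],
$$
where for the second formula we assume that $\CA\in D(M)$.
\end{lem}

\begin{proof}
Write $s=s^-_p$, $d=d_p$, and let $i$ denote the inclusion of $p$ into $M$ or into $S^-_p$. Since $s$ is noncharacteristic for $\CA$, we have $s^!\CA\simeq s^*\CA[-2d]$. This complex is locally constant along the orbits, which contract $S^-_p$ to $p$. So by~\cite[Proposition 3.7.5]{KS},
$$
\Gamma(S^-_p,s^*\CA)\simeq\CA_p,\qquad
\Gamma_c(S^-_p,s^*\CA)\simeq i^!s^*\CA\simeq i^!\CA[2d].
$$
By Proposition~\ref{micro} and~\eqref{nonchar}, we have
$$\CA\otimes s_*\kk\simeq\inthom(s_!\kk[-2d],\CA)\simeq s_*s^*\CA,$$
which gives the first formula. For the second, note that $\CA$ has compact support, so $\Gamma(M,\CA\otimes s_!\kk)\simeq\Gamma_c(S^-_p,s^*\CA)$. Finally, $s_p^{+!}\CA$ is constant, so $i^!\CA[2d]\simeq(s_p^{+!}\CA)_p$.
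\end{proof}

\begin{cor}\label{criterion}
Let $\CA\in D_{\CS^+}(M)$. Then $\CA[n]$ is tilting if and only if $\Hom^i(\CA,\CF)=0$ for all $i\neq0$ and all perverse $\CF\in D_{\CS^-}(M)$.
\end{cor}

\begin{proof}
By Lemma~\ref{stalks} and~\eqref{dual}, $\CA[n]$ is tilting if and only if the vanishing holds for all $\Delta^-_p$ and $\nabla^-_p$. Suppose it does. A perverse $\CF$ is an iterated extension of objects $\Delta^-_p[k]$ with $k\geq0$, which gives the vanishing for $i>0$. It is also an iterated extension of objects $\nabla^-_p[k]$ with $k\leq0$, which gives the vanishing for $i<0$.
\end{proof}

\section{Morse theory}\label{secmorse}

In this section, the action is arbitrary. The definition and the first lemma come from~\cite[Section 4]{N}. We include the proof of the lemma to make clear that any coefficient field will do.

\subsection{Morse kernels}
Let $B\subset M$ be a subanalytic set homeomorphic to a closed ball of real dimension $2n$. Equip it with a subanalytic Whitney stratification $\CT$ whose open stratum is the interior. Let $f$ be holomorphic near $B$, let $D\subset\BC$ be a smoothly embedded subanalytic closed disk, and let $e\in D$.

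\begin{defn}\label{defkernel}
We call $(B,f,D,e)$ a \emph{test quadruple} for $\CW$ if, over a neighborhood of $D$,
\begin{enumerate}
\item each boundary stratum $T$ of $\CT$ is transverse to each stratum $W$ of $\CW$,
\item $f$ is a submersion on each such $T\cap W$,
\item $f|_W$ has no critical point in $B\cap f^{-1}(\partial D\cup e)$.
\end{enumerate}
The associated \emph{Morse kernel} is $\CM=\kk_{B\cap f^{-1}(D\setminus e)}$.
\end{defn}

A test quadruple for a refinement of $\CW$ is also one for $\CW$. If $\CS^-$ is a Whitney stratification, we may take $\CW=\CS^-$ and recover the kernels of~\cite{N}.

\begin{lem}\label{morse}
Let $\CM$ be a Morse kernel.
\begin{enumerate}
\item We have $\Ss(\CM)\cap\Lambda_\CW\subset0$.
\item If $\CF$ is perverse and $\CW$-constructible, then $\Hom^i(\CM,\CF)=0$ for $i\neq0$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\CM=\kk_B\otimes f^*\kk_{D\setminus e}$. At a point of $B\cap f^{-1}(D)$, consider a relation $\beta+f^*\theta=\nu$. Here $\beta$ is conormal to a stratum $T$ of $\CT$, $\nu$ is conormal to a stratum $W$ of $\CW$, and $\theta$ is zero or conormal to $\partial D$ or $e$. Restricting to $T\cap W$ gives $\theta=0$, and then transversality gives $\beta=\nu=0$. The case $\nu=0$ shows that the noncharacteristic estimates for $f^*$ and $\otimes$ apply to $\CM$. The general case then proves (1).

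By~\eqref{dual}, $\Hom^*(\CM,\CF)$ is dual to the cohomology of the pair
$$(B\cap f^{-1}(D),\,B\cap f^{-1}(e))$$
with coefficients in $\BD\CF$. The stratified critical points of $f$ in $B\cap f^{-1}(D)$ form a compact analytic subset of the interior of $B$. This set is finite, because a K\"ahler form is exact there. By Thom's first isotopy lemma, the cohomology of the pair is the sum of the vanishing cycles of $\BD\CF$ at these points. They lie in degree $0$, since the vanishing cycle functor is $t$-exact~\cite[Corollary 10.3.13]{KS}.
\end{proof}

\subsection{Detecting constructible functions}
We write $\chi(\CF)$ for the stalk Euler characteristic function of $\CF$, and $\int$ for integration with respect to the compactly supported Euler characteristic.

\begin{lem}\label{detect}
Let $\delta$ be a nonzero algebraically constructible function on $M$, and let $\CV$ be a subanalytic Whitney stratification of $M$. Then there is a Morse kernel $\CM$ with $\Ss(\CM)\cap\Lambda_\CV\subset0$ and $\int\delta\,\chi(\CM)\neq0$.
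\end{lem}

\begin{proof}
Refine $\CW$ so that $\delta$ is constant on strata. Let $Y$ be a stratum of maximal dimension $m$ on which $\delta\neq0$. Choose a covector conormal to $Y$, at a point $y$, which is not in the closure of the conormal bundle of any other stratum. Choose a holomorphic germ $f$ vanishing at $y$, with this differential, such that $f|_Y$ has a nondegenerate critical point at $y$. Then $y$ is an isolated stratified critical point of $f$.

Let $B$ be a small round ball about $y$. On $B$ we have $\delta=\delta(y)1_Y$. The sphere $\partial B$ is transverse to the strata of $\CV$ and $\CW$, and to the manifolds $W\cap f^{-1}(0)\setminus y$. By Whitney's condition $A$ and compactness, $(B,f,D,e)$ is a test quadruple for any sufficiently small round disk $D$ about $0$ and any $e\in D\setminus0$.

By Sard's theorem, we may choose $D$ and $e$ so that $f$ is transverse to $\partial D$ and $e$ on each $T\cap V$, for $T\in\CT$ and $V\in\CV$. The proof of Lemma~\ref{morse}(1) then gives $\Ss(\CM)\cap\Lambda_\CV\subset0$. Finally, $Y\cap B\cap f^{-1}(D)$ is contractible, and $Y\cap B\cap f^{-1}(e)$ is homotopy equivalent to $S^{m-1}$ (empty if $m=0$). Hence $\int\delta\,\chi(\CM)=(-1)^m\delta(y)$.
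\end{proof}

\section{From transversality to tilting sheaves}\label{secsuff}

\subsection{The limit}
Let $\tilde a:M\times\BR_{>0}\to M$ be the map $(x,t)\mapsto t^{-1}\cdot x$. For any action and any $\CK\in D(M)$ with compact support, define
$$
\Psi(\CK)=\psi\,\tilde a^*\CK.
$$
The limit along any other ray of $\BC^\times$ is a translate of $\Psi(\CK)$. So whenever $\Psi(\CK)$ is locally constant along orbits, it agrees with the usual complex nearby cycles used in~\cite{N}.

For the rest of this section, the action is transverse.

\begin{prop}\label{limit}
If $\CK$ is in good position, then $\Psi(\CK)\in D_{\CS^+}(M)$. For $\CF\in D_{\CS^-}(M)$, there is an isomorphism, natural in $\CF$,
$$\Hom^*(\Psi(\CK),\CF)\simeq\Hom^*(\CK,\CF).$$
\end{prop}

\begin{proof}
Put $\CG=\tilde a^*\CK$. At time $t$, the $M$-components of the covectors of $\Ss(\CG)$ lie in $t\cdot\Ss(\CK)$. By Corollary~\ref{limits}(1), the set $L$ of Lemma~\ref{nearby} is contained in $\Lambda^+$. Thus $\Ss(\Psi(\CK))\subset\Lambda^+$.

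Let $\CF\in D_{\CS^-}(M)$. Covectors of $\Ss(\pr^*\CF)$ have $M$-component in $\Lambda^-$ and no $dt$-component. No nonzero covector of $\Ss(j_*\CG)$ has this form. For $t>0$, this is because $\CK$ is in good position and $\Lambda^-$ is invariant. For $t=0$, it is because $\Lambda^+\cap\Lambda^-\subset0$. So by Lemma~\ref{nearby}(2),
$$
j_*\CG\otimes\pr^*\CF\simeq j_*(\CG\otimes\pr^*\CF).
$$
Since $\CF$ is locally constant along orbits, we have $\pr^*\CF\simeq\tilde a^*\CF$ on $M\times\BR_{>0}$. Hence $\CG\otimes\pr^*\CF\simeq\tilde a^*(\CK\otimes\CF)$, whose pushforward to $\BR_{>0}$ is constant. The pushforward of $j_*\CG\otimes\pr^*\CF$ to $\BR$ is therefore constant on $[0,\infty)$. By Lemma~\ref{basic}(3), this complex has support proper over $\BR$. So restriction to $t=0$ and $t=1$ gives natural isomorphisms
$$
\Gamma(M,\Psi(\CK)\otimes\CF)\xleftarrow{\sim}
\Gamma(M\times[0,1],j_*\CG\otimes\pr^*\CF)\xrightarrow{\sim}
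\Gamma(M,\CK\otimes\CF).
$$
Taking $\CF=\nabla^-_p$ and applying Lemma~\ref{stalks}, we see that $\Psi(\CK)_p$ is finite-dimensional. With Proposition~\ref{micro}, this gives $\Psi(\CK)\in D_{\CS^+}(M)$. The last assertion follows from~\eqref{dual}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, (1)$\Rightarrow$(2)]
Since $\Lambda^-\subset\Lambda_\CW$, a Morse kernel is in good position by Lemma~\ref{morse}(1). Now combine Lemma~\ref{morse}(2), Proposition~\ref{limit}, and Corollary~\ref{criterion}.
\end{proof}

\begin{rmk}
This proof also applies to the compact complex manifolds considered in~\cite{N}. In that setting, the charts $U_p$, the ordering of the cells, the perversity of $\Delta^-_p,\nabla^-_p$, and Lemma~\ref{morse} are supplied by the hypotheses and results of that paper.
\end{rmk}

\subsection{Ringel duality}
We turn to the proof of Theorem~\ref{ringel}.

\begin{proof}[Proof of Theorem~\ref{ringel}]
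By Lemma~\ref{stalks} and~\eqref{dual}, the graded spaces
$$
\Hom^*(\nabla^+_p[-n],\nabla^-_q),\qquad\Hom^*(\Delta^+_p[-n],\Delta^-_q)
$$
vanish for $p\neq q$, and are $\kk$ in degree $0$ for $p=q$. The same is true of $\Hom^*(\Delta^\pm_p,\nabla^\pm_q)$.

The cone of the canonical map $\Delta^\pm_p\to\nabla^\pm_p$ is supported on $\ol{S^\pm_p}\setminus S^\pm_p$, which is disjoint from $\ol{S^\mp_p}$. So for $p=q$, composition with the canonical maps identifies $\Hom^*(\nabla^+_p[-n],\Delta^-_p)$ with both of the displayed spaces. Choose a generator $u_p:\nabla^+_p[-n]\to\Delta^-_p$. For every $q$, composition with $u_p$ then gives isomorphisms
\begin{align*}
\Hom^*(\Delta^-_p,\nabla^-_q)&\simeq\Hom^*(\nabla^+_p[-n],\nabla^-_q),\\
\Hom^*(\Delta^+_q,\nabla^+_p)&\simeq\Hom^*(\Delta^+_q[-n],\Delta^-_p).
\end{align*}
In other words, for $\CA=\nabla^+_p$, there is a distinguished triangle $\CA[-n]\to R\CA\to\CC$ in $D(M)$ with $R\CA\in D_{\CS^-}(M)$ and
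$$
\Hom^*(\CC,D_{\CS^-}(M))=0,\qquad\Hom^*(D_{\CS^+}(M),\CC)=0.
$$
By the first vanishing, any map between two objects admitting such triangles extends uniquely to a map between their middle terms. By the $3\times3$ lemma, its cone admits such a triangle as well. So all $\CA\in D_{\CS^+}(M)$ do, and $R$ is a triangulated functor with the stated adjunction property. The second vanishing gives
$$
\Hom^*(\CA,\CA')\simeq\Hom^*(\CA[-n],R\CA')\simeq\Hom^*(R\CA,R\CA').
$$
Thus $R$ is fully faithful. Its image contains the generators $\Delta^-_p$, so it is an equivalence. Part (2) now follows from Proposition~\ref{limit}, and the criterion in part (3) from Corollary~\ref{criterion}.

A tilting sheaf $T$ is an iterated extension of objects $\nabla^+_q$. So $RT$ is an iterated extension of objects $\Delta^-_q$, and is perverse. By Corollary~\ref{criterion}, it is projective among the perverse objects of $D_{\CS^-}(M)$.

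Lemma~\ref{detect}, applied to $\delta=\chi(\IC^-_p)$, gives a Morse kernel $\CM$ with $\Hom(\CM,\IC^-_p)\neq0$. Hence the projective cover $P_p$ exists and is a summand of $R(\Psi(\CM)[n])$. So $T_p=R^{-1}P_p$ is an indecomposable tilting sheaf, and every tilting sheaf is a sum of these. By Lemma~\ref{stalks}, the rank of $T_p$ on $S^+_q$ is
$$\dim\Hom(P_p,\Delta^-_q)=[\Delta^-_q:\IC^-_p].$$
This is $1$ for $q=p$, and $0$ for $h(q)>h(p)$. So $T_p$ is the unique indecomposable tilting sheaf whose highest cell is $S^+_p$, that is, the minimal tilting sheaf of $S^+_p$.

Finally, a projective $P$ contains $P_p$ with multiplicity $\dim\Hom(P,\IC^-_p)$. Together with part (2), this gives the formula for $m_p$.
\end{proof}

\section{From tilting sheaves to transversality}\label{secnec}

In this section, the action is again arbitrary. We prove the implication (3)$\Rightarrow$(1) of Theorem~\ref{main}.

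\subsection{The limit of the graph}
For $z\in\BC^\times$, let $\Gamma_z=\{(z\cdot y,y)\}\subset M\times M$. Let $\CG$ be the constant sheaf on $\bigcup_{t>0}\Gamma_t\times\{t\}$, and put
$$\CN=\psi\CG,\qquad\kappa=\chi(\CN).$$
By the Milnor fibration theorem, $\CN$ is also the complex nearby cycles of the algebraic family $\{\Gamma_z\}$. So $\kappa$ is algebraically constructible.

We use Ginsburg's formula~\cite[Theorem 5.5]{Gin}; see~\cite{FKT} for a sheaf-theoretic proof. It says that the characteristic cycle $\Ch(\kappa)$ is, up to sign, the limit of the conormal cycles $[T^*_{\Gamma_z}(M\times M)]$ as $z\to0$. This limit is an effective cycle whose support is the set of all limit points. Writing $|\Ch(\kappa)|$ for the support, we obtain
\begin{equation}\label{gins}
\eta_i\to\eta,\quad t_i\to0,\quad t_i\cdot\eta_i\to\eta'\quad\Longrightarrow\quad(\eta',-\eta)\in|\Ch(\kappa)|.
\end{equation}

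\begin{lem}\label{kappa}
\begin{enumerate}
\item If $\kappa(x,y)\neq0$, then $x$ lies in the core and $h(x)\leq h(y)$.
\item On $U_p\times U_p$, with coordinates $(u,v,w)$ and $(u',v',w')$, the function $\kappa$ is the indicator function of $\{u=0,\ v'=0,\ w=w'\}$.
\item There is a semialgebraic Whitney stratification $\CV$ of $M$ such that, for any compactly supported $\CK\in D(M)$ with $\Ss(\CK)\cap\Lambda_\CV\subset0$,
$$\chi(\Psi(\CK))(x)=\int\kappa(x,\cdot)\,\chi(\CK).$$
\end{enumerate}
\end{lem}

\begin{proof}
In (1), we have $x=\lim t_i\cdot y_i$ with $y_i\to y$ and $t_i\to0$. So $h(x)\leq h(y)$. Also $\{t\cdot x\}_{t\geq1}$ is relatively compact by Lemma~\ref{basic}(3), so $x$ lies in the core.

In $U_p\times U_p$, the graph $\Gamma_z$ is given by $u=z^bu'$, $v'=z^av$, $w=w'$. These equations define a smooth family for all $z\in\BC$, which proves (2).

For (3), choose semialgebraic Whitney stratifications of $M\times M\times\BR$ and of $M$, so that $j_*\CG$ is constructible for the first, and the second projection maps each stratum submersively to a stratum. Let $\CV$ be the stratification of $M$. If $(0,\eta,0)\in\Ss(j_*\CG)$, then $\eta\in\Lambda_\CV$. So Lemma~\ref{nearby}(2) applies to $\pr_2^*\CK$, and gives
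$$\psi(\CG\otimes\pr_2^*\CK)\simeq\CN\otimes\pr_2^*\CK.$$
The projection along the second factor is proper on the supports, and takes $\CG\otimes\pr_2^*\CK$ to $\tilde a^*\CK$. Hence $\Psi(\CK)\simeq\pr_{1*}(\CN\otimes\pr_2^*\CK)$. Now take Euler characteristics of stalks.
\end{proof}

\subsection{Broken covectors}
The following is the only consequence of non-transversality that we need.

\begin{lem}\label{broken}
Let $p,q$ be isolated fixed points such that $S^+_p$ and $S^-_q$ are not transverse. Then there are nonzero covectors $\eta\in T^*_pM$ conormal to $S^+_p$, and $\eta'\in T^*_qM$ conormal to $S^-_q$, such that $(\eta',-\eta)\in|\Ch(\kappa)|$.
\end{lem}

\begin{proof}
Let $\xi\neq0$ be conormal to both cells. As in Lemma~\ref{bounded}, $|t\cdot\xi|$ tends to zero both as $t\to\infty$ and as $t\to0$. For small $\lambda>0$, choose $s>1>t$ with $|s\cdot\xi|=|t\cdot\xi|=\lambda$. As $\lambda\to0$, we have $s\to\infty$ and $t\to0$. Along a subsequence, the unit covectors $(s\cdot\xi)/\lambda$ and $(t\cdot\xi)/\lambda$ converge to covectors $\eta$ at $p$ and $\eta'$ at $q$, conormal to $S^+_p$ and $S^-_q$ respectively. The second sequence is obtained from the first by the action of $t/s\to0$, so~\eqref{gins} applies.
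\end{proof}

\begin{rmk}\label{conda}
The covector $\eta$ is a limit of covectors conormal to $S^-_q$, but is not conormal to $S^-_p$. So an action with finitely many fixed points is transverse as soon as $\CS^-$ satisfies Whitney's condition $A$. Compare~\cite{Nic} for real gradient flows.
\end{rmk}

\begin{proof}[Proof of Theorem~\ref{main}, (3)$\Rightarrow$(1)]
Let $x,x'$ lie in the same member of $\CS^+$, and put $\delta=\kappa(x,\cdot)-\kappa(x',\cdot)$. By condition (3) and Lemma~\ref{kappa}(3), we have $\int\delta\,\chi(\CM)=0$ for every Morse kernel with $\Ss(\CM)\cap\Lambda_\CV\subset0$. So $\delta=0$ by Lemma~\ref{detect}.

If $p$ is a fixed point and $p'\neq p$ is a fixed point in $U_p$, then Lemma~\ref{kappa}(2) gives $\kappa(p,p)=1$ and $\kappa(p',p)=0$. So $p$ and $p'$ lie in different components of the fixed locus. Thus the fixed points are isolated, and hence finite in number. With Lemma~\ref{kappa}(1), we obtain
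$$
\kappa=\sum_r1_{S^+_r}\boxtimes\kappa_r,\qquad\kappa_r=\kappa(r,\cdot),
$$
where $r$ runs over the fixed points. Characteristic cycles are compatible with sums and external products, so
\begin{equation}\label{product}
|\Ch(\kappa)|\subset\bigcup_r|\Ch(1_{S^+_r})|\times|\Ch(\kappa_r)|.
\end{equation}

Suppose that the action is not transverse. Let $p$ be the lowest fixed point such that $S^+_p$ fails to be transverse to some $S^-_q$. Then $h(q)<h(p)$. Take $\eta,\eta'$ as in Lemma~\ref{broken}. By~\eqref{product}, there is a fixed point $r$ with
$$
\eta'\in|\Ch(1_{S^+_r})|,\qquad-\eta\in|\Ch(\kappa_r)|.
$$
The second condition puts $p$ in the closure of the support of $\kappa_r$. So $h(r)\leq h(p)$ by Lemma~\ref{kappa}(1).

Suppose $r=p$. By Lemma~\ref{kappa}(2), $\kappa_p=1_{S^-_p}$ on $U_p$. So $\eta$ is conormal at $p$ to both $S^-_p$ and $S^+_p$. This forces $\eta=0$, a contradiction.

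Suppose $h(r)<h(p)$. The invariant open subvariety $M'=M_{<h(p)}$ is semiprojective and contains $q$ and $r$. Its cells are the $S^\pm_{r'}$ with $h(r')<h(p)$, so its action is transverse by the choice of $p$. Applying Proposition~\ref{micro} to $M'$, we find that over $M'$,
$$|\Ch(1_{S^+_r})|\subset\Ss(\kk_{S^+_r})\subset\Lambda^+.$$
So $\eta'$ is conormal at $q$ to both $S^+_q$ and $S^-_q$. This forces $\eta'=0$, again a contradiction.
\end{proof}

\section{Examples}\label{secex}

\subsection{A local example}
Let $V=V_+\oplus V_-$ be a representation of $\BC^\times$, split into its positive and negative weight spaces. A lemma in~\cite[Section 5]{N} says that an invariant Bekka stratification of $V\setminus V_+$ transverse to $V_-$ extends, by adding the stratum $V_+$, to a Bekka stratification of $V$. The Whitney version is left open there. It is false.

Take $V=\BC^4$ with weights $(1,-1,-3,-4)$, and
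$$\Sigma=\{(s,s\tau^2,\tau^3,\tau^4)\mid s\in\BC,\ \tau\in\BC^\times\}.$$
This is a closed invariant submanifold of $V\setminus V_+$, transverse to $V_-$. With its complement, it forms a Whitney stratification of $V\setminus V_+$. Put $s=\tau=t$ and let $t\to0$. The tangent planes of $\Sigma$ converge to the complex span of $(1,0,0,0)$ and $(0,2,3,0)$. The secant lines to the points $(t,0,0,0)\in V_+$ converge to the span of $(0,1,1,0)$. So condition $B$ fails for $(\Sigma,V_+)$.

\subsection{A projective example}
The same behavior occurs among the cells of a projective variety.

\begin{prop}
There is a smooth projective variety of dimension $8$ with a transverse action for which $\CS^+$ is not a Whitney stratification.
\end{prop}

\begin{proof}
Let $I=\{-1,0,1,3,4\}$, let $N$ be a large multiple of $120$, and put $l_0=N/2$ and $L=NI\cup\{l_0\}$. Give $\BP^4$ coordinates $x_i$ of weight $i\in I$, and give $\BP^5$ coordinates $y_l$ of weight $-l$, for $l\in L$. We will take
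$$
M=\Big\{\sum_{l\in L}f_l(x)y_l=0\Big\}\subset A=\BP^4\times\BP^5,
$$
where $f_l$ is homogeneous of degree $N$ and weight $l$. For $i\leq k$ in $I$, let $R_{ik}\subset\BP^4$ be the locus where $x_ix_k\neq0$ and $x_m=0$ for $m\notin[i,k]$.

\emph{Choice of the $f_l$.} Let $J$ be the ideal generated by $x_{-1}$, $x_1$, and $x_3^4-x_0x_4^3$. Put
$$
g=3x_0x_1x_3^2x_4-x_{-1}(2x_3^4+x_0x_4^3),\qquad f_{l_0}=\mu g+g'.
$$
Here $\mu$ is a monomial in $x_0,x_3,x_4$ of degree $N-5$ and weight $l_0-11$, and $g'$ is a general element of $J^3$ of degree $N$ and weight $l_0$. Then choose the remaining $f_l$ generally, one after another. We claim:
\begin{itemize}
\item[$(*)$] at any point of $R_{ik}$, those $f_l$ with $Ni<l<Nk$ which vanish have linearly independent differentials along $R_{ik}$.
\end{itemize}

Since $k-i$ divides $60$, there is a monomial $x_i^\alpha x_k^\beta$ of degree $N$ and weight $l$ for each such $l$. So the polynomials of this degree and weight have no base point on $R_{ik}$. By Bertini's theorem, it suffices to prove that $f_{l_0}$ cuts out a smooth hypersurface of $R_{ik}$ when $i\leq0<k$.

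For each of the three generators $\theta$ of $J$, there is a polynomial $\theta^{60}x_i^\alpha x_k^\beta$ of degree $N$ and weight $l_0$. So Bertini's theorem applies away from the zero locus of $J$. That locus meets $R_{ik}$ only if $(i,k)=(0,4)$, and there $\partial f_{l_0}/\partial x_1=3\mu x_0x_3^2x_4\neq0$. This proves $(*)$.

Each $f_{Ni}$ contains the monomial $x_i^N$. So the common zero locus of the $f_l$ contains no fixed point, and is therefore empty. Thus $M$ is a $\BP^4$-bundle over $\BP^4$, with finitely many fixed points.

\emph{Transversality.} The cells of $M$ are its intersections with the cells of $A$,
\begin{align*}
A^+_{k,l}&=\{x_k\neq0,\ x_{>k}=0,\ y_l\neq0,\ y_{<l}=0\},\\
A^-_{i,l'}&=\{x_i\neq0,\ x_{<i}=0,\ y_{l'}\neq0,\ y_{>l'}=0\}.
\end{align*}
The cells of $A$ are transverse. By linear algebra, the corresponding cells of the hypersurface $M$ are transverse provided that $M$ contains $A^+_{k,l}$, or contains $A^-_{i,l'}$, or is transverse to their intersection.

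If $l>Nk$, then $M$ contains $A^+_{k,l}$. If $l'<Ni$, then $M$ contains $A^-_{i,l'}$. Suppose neither holds. The intersection, if nonempty, is the product of $R_{ik}$ with an open subset of the projective space with coordinates $y_m$, $l\leq m\leq l'$. At a point where some $f_m(x)$ in this range is nonzero, $M$ is transverse in the $y$-directions. Suppose that they all vanish. Since $f_{Ni}$ and $f_{Nk}$ have no zeros on $R_{ik}$, we must have $[l,l']\subset(Ni,Nk)$. Then $\sum y_m\,df_m\neq0$ by $(*)$, and $M$ is transverse in the $x$-directions.

\emph{Failure of condition $B$.} Work in the affine space $x_0=y_{l_0}=1$, $y_{<l_0}=0$. It contains the cell $Y=A^+_{0,l_0}=\{x_1=x_3=x_4=0\}$ of $M$. The cell $X=M\cap A^+_{4,l_0}$ meets it in the locus where $x_4\neq0$ and
$$\Phi=f_{l_0}+\sum_{l>l_0}y_lf_l=0.$$
By the implicit function theorem, $X$ contains a curve
$$(x_{-1},x_1,x_3,x_4)=(s,\ s+O(s^3),\ 1,\ 1),\qquad y_{>l_0}=0.$$
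Along this curve,
$$df_{l_0}=-3\,dx_{-1}+3\,dx_1-2s\,dx_3+O(s^2).$$
Put $s=t^2$ and act by $t$. We obtain points $(t,\ t^3+O(t^7),\ t^3,\ t^4)$ of $X$, at which homogeneity gives
$$d\Phi=t^{l_0-1}\big(3\,dx_1-2\,dx_3+O(t)\big).$$
The secant lines to the points $(t,0,0,0)\in Y$ converge to the span of $\partial_{x_1}+\partial_{x_3}$. This vector is not annihilated by $3\,dx_1-2\,dx_3$, so condition $B$ fails for $(X,Y)$.
\end{proof}

Inverting the action gives an example in which $\CS^-$ is not a Whitney stratification.

\subsection{Kac--Moody flag varieties}
Consider Kashiwara's flag scheme of a symmetrizable Kac--Moody algebra~\cite{Kas}, and an element $w$ of the Weyl group. Let $\Omega$ be the open union of the $N^-$-orbits indexed by $v\leq w$. It is covered by the big cells $U_v$, $v\leq w$. Each of these is the nonvanishing locus of an extremal weight section of a fixed regular dominant line bundle.

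A sufficiently deep congruence subgroup $N'\subset N^-$ fixes these sections, and acts freely on each $U_v$ with quotient a finite-dimensional affine space. The quotients glue to a smooth scheme $M=N'\backslash\Omega$. The line bundle descends, and it is ample because the nonvanishing loci of our sections form an affine cover. So $M$ is quasi-projective.

A regular dominant cocharacter, with the appropriate sign, makes $M$ semiprojective with finitely many fixed points. Its ascending cells are the Schubert cells indexed by $v\leq w$, and its core is homeomorphic to the Schubert variety of $w$. Its descending cells are the orbits of $N^-/N'$. They form a Whitney stratification, so the action is transverse by Remark~\ref{conda}. Theorems~\ref{main} and~\ref{ringel} therefore apply. Over any field, every minimal tilting sheaf on a Kac--Moody Schubert variety is a summand of the shifted limit of a Morse kernel, and the multiplicities are the dimensions of the Morse groups of the opposite intersection cohomology sheaves.

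\end{document}
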